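# A Short Proof of the Capacity Theorem for Gaussian Channels with Duty Cycle and Power Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio under a duty cycle constraint must stay silent for a prescribed fraction of the time. Zhang, Li and Guo proved that, on the Gaussian channel with this constraint and an average power constraint, the optimal input is unique and symmetric, uses all the power, and has an infinite, locally finite support. This paper gives a short proof of that theorem. The main step is to average the optimality condition over a Gaussian input, although that input violates the duty cycle constraint. No deconvolution theorem, weak derivative or envelope theorem is needed. The same step shows that the duty cycle constraint is always met with equality. This also yields a short proof of their companion theorem on Markov inputs when on-off transitions carry a cost.

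**Index Terms.** Capacity-achieving input, discrete input, duty cycle constraint, Gaussian channel, relative entropy.

## I. Introduction

A transmitter that has to save energy, or to listen on its own band, can be active only part of the time. In discrete time, this means that a fraction at least $q$ of the symbols in each codeword must be zero. Gaussian signaling is then unavailable, and one asks which input replaces it. Zhang, Li and Guo [1, Theorem 1], following the conference paper [2], showed that the answer is a discrete distribution with infinitely many mass points, finitely many of which lie in any bounded interval.

The study of discrete optimal inputs goes back to Smith [3], who treated a peak constraint. His method places the support in a level set of an analytic function and then shows that the function is not constant. Chan, Hranilovic and Kschischang [4] extended it to conditionally Gaussian channels, and [5] surveys the subject. Fahs and Abou-Faycal [6] gave general criteria for bounded and unbounded support. For Gaussian noise, these concern costs that grow strictly faster or strictly slower than $x^2$. Dytso, Yagli, Poor and Shamai [7] bounded the number of mass points under a peak constraint by counting zeros. These results do not cover the present problem, and the argument of [1], [2] is the only earlier proof we know.

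That argument follows Smith's method. It quotes continuity and strict concavity of mutual information from [8] and obtains Kuhn–Tucker conditions by computing a weak derivative. It then excludes a constant function with a deconvolution theorem from [4], and bounds the Lagrange multiplier with the envelope theorem.

The model and the theorems are stated in Sections II and III. The proof in Section IV keeps Smith's use of analyticity. From [1] it keeps the compactness and symmetry arguments, and the idea of proving that the support is infinite by comparing the multiplier with $1/2$. Its basic tool is an inequality that follows from Topsøe's identity [9]. The optimality condition is obtained by mixing and semicontinuity, as in the proof of Kemperman's saddle point theorem [10] given in [11, Ch. 4].

The step that we have not seen elsewhere is the use of an infeasible Gaussian input as a test distribution, in (12) below. This one line shows that the analytic function is not constant and that both constraints are tight. Tightness of the duty cycle constraint is not proved in [1]. Section V uses it to derive the second theorem of [1], and Section VI compares the two proofs of the main theorem.

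## II. System Model

The channel is
$$Y_i=X_i+N_i,\qquad i=1,\dots,n, \tag{1}$$
with independent standard Gaussian noise variables $N_i$. Every codeword must satisfy
$$\sum_{i=1}^n x_i^2\le n\gamma,\qquad \sum_{i=1}^n\Big(1_{\{x_i=0\}}-2c\,1_{\{x_i=0,\;x_{i+1}\ne0\}}\Big)\ge nq, \tag{2}$$
where $x_{n+1}=x_1$ and $c\ge0$ is the cost of an on-off transition. As in [1], the duty cycle constraint is called *idealized* when $c=0$ and *realistic* in general.

We assume $\gamma>0$ and $0<q<1$. This is implicit in [1], since the optimal input is Gaussian or identically zero in the excluded cases. Logarithms are natural, and $\delta_x$ is the unit mass at $x$.

## III. Main Results

### A. The Idealized Constraint

An *input* is a Borel probability measure $\mu$ on $\mathbb R$ with finite second moment $m(\mu)$. Let $I(\mu)=I(X;X+N)$ for $X\sim\mu$, and put
$$\Lambda(\gamma,q)=\{\mu:\ \mu(\{0\})\ge q,\ m(\mu)\le\gamma\},\qquad C(\gamma,q)=\sup_{\mu\in\Lambda(\gamma,q)}I(\mu).$$

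**Theorem 1.** *For $c=0$, the capacity of the channel (1) under the constraints (2) is $C(\gamma,q)$. Moreover:*

*a) the supremum is attained by exactly one $\mu_0\in\Lambda(\gamma,q)$;*

*b) $\mu_0$ is symmetric about $0$, and $m(\mu_0)=\gamma$;*

*c) $\mu_0$ is discrete, with infinitely many mass points in all and finitely many in each bounded interval;*

*d) $\mu_0(\{0\})=q$.*

This is [1, Theorem 1] with property (d) added.

### B. The Realistic Constraint

Following [1], let $C(\gamma,q,c)$ be the limit of $n^{-1}\sup I(X_1^n;Y_1^n)$, where the supremum is over random vectors that satisfy (2) in expectation. Let $\Lambda(\gamma,q,c)$ consist of the laws $\mu$ of stationary processes with
$$\mathsf E X_1^2\le\gamma,\qquad P(X_1=0)-2c\,P(X_1=0,\ X_2\ne0)\ge q.$$
For such a process, put $B_i=1_{\{X_i\ne0\}}$ and $L(\mu)=I(X_1;Y_1)-I(X_1;X_2^\infty)$.

**Theorem 2** ([1, Theorem 2]). *On $\Lambda(\gamma,q,c)$:*

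*a) $L(\mu)\le C(\gamma,q,c)$;*

*b) $L$ is maximized by a discrete first-order Markov process $\mu^*$;*

*c) under $\mu^*$, the symbols $X_i$ and $X_{i+1}$ are independent given $(B_i,B_{i+1})$, and $L(\mu^*)=I(X_1;Y_1)-I(B_1;B_2)$.*

## IV. Proof of Theorem 1 (the Idealized Constraint)

Let $\phi$ be the standard Gaussian density and $h(N)=\frac12\log(2\pi e)$. An input $\mu$ has output density $p_\mu(y)=\int\phi(y-x)\,\mu(dx)\in(0,1)$, and
$$I(\mu)=-\int p_\mu\log p_\mu-h(N),$$
which is finite because the output has finite variance. Define
$$d(x;\mu)=D\big(\phi(\cdot-x)\,\|\,p_\mu\big)=\int\phi(y-x)\log\frac1{p_\mu(y)}\,dy-h(N)\ \in[0,\infty]. \tag{3}$$

For any two inputs $\mu$ and $\sigma$,
$$\int d(x;\sigma)\,\mu(dx)\ge I(\mu),\quad\text{with equality if and only if }\sigma=\mu. \tag{4}$$
Indeed, by Tonelli's theorem the two sides differ by $D(p_\mu\|p_\sigma)$. Also, $p_\mu$ determines $\mu$, because the characteristic function of the noise has no zeros.

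We record two consequences. First, let $G_s=\mathcal N(0,s)$, so that $I(G_s)=\frac12\log(1+s)$ and $d(x;G_s)=I(G_s)+\frac{x^2-s}{2(1+s)}$. Since $G_\gamma$ has no atom, (4) with $\sigma=G_\gamma$ gives
$$I(\mu)<\tfrac12\log(1+\gamma)\qquad\text{for all }\mu\in\Lambda(\gamma,q). \tag{5}$$
Second, let $\mu_t=(1-t)\mu+t\rho$ with $0<t<1$. Splitting $I(\mu_t)=\int d(x;\mu_t)\,\mu_t(dx)$ into two integrals and applying (4) to each gives
$$I(\mu_t)\ \ge\ (1-t)I(\mu)+t\int d(x;\mu_t)\,\rho(dx)\ \ge\ (1-t)I(\mu)+tI(\rho). \tag{6}$$
The inequalities are strict when $\rho\ne\mu$, so $I$ is strictly concave.

### A. Existence, Uniqueness and Symmetry

Choose $\mu_n\in\Lambda(\gamma,q)$, $n\ge1$, with $I(\mu_n)\to C(\gamma,q)$. The second moments are bounded, so the sequence is tight, and we may assume that it converges weakly to some $\mu_0$. The set $\{0\}$ is closed and $x^2$ is continuous and nonnegative, so $\mu_0\in\Lambda(\gamma,q)$ by the portmanteau theorem. Since $\phi$ is bounded and continuous, $p_{\mu_n}\to p_{\mu_0}$ pointwise.

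From $y^2\le2(y-x)^2+2x^2$, $\phi(u)\le1$ and $u^2\phi(u)\le1$, we get $(1+y^2)p_{\mu_n}(y)\le3+2\gamma$. As $-u\log u\le3u^{2/3}$ on $(0,1)$,
$$0\le-p_{\mu_n}(y)\log p_{\mu_n}(y)\le3\Big(\frac{3+2\gamma}{1+y^2}\Big)^{2/3}.$$
The bound is integrable, so $I(\mu_n)\to I(\mu_0)$ by dominated convergence, and $\mu_0$ is a maximizer.

The maximizer is unique because $I$ is strictly concave and $\Lambda(\gamma,q)$ is convex. This proves (a). The map $x\mapsto-x$ preserves both $I$ and $\Lambda(\gamma,q)$, so $\mu_0$ is symmetric.

### B. A Necessary Condition

The function $s\mapsto C(s,q)$ on $[0,\infty)$ is finite and nondecreasing, and it is concave by (6). It therefore has a supporting line at $\gamma>0$, with some slope $\lambda\ge0$. Since $I(\rho)\le C(m(\rho),q)$, every input $\rho$ with $\rho(\{0\})\ge q$ satisfies
$$I(\rho)-\lambda m(\rho)\le K,\qquad\text{where }K=I(\mu_0)-\lambda\gamma. \tag{7}$$
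Taking $\rho=\mu_0$ and recalling that $m(\mu_0)\le\gamma$, we find
$$\lambda m(\mu_0)=\lambda\gamma. \tag{8}$$
Taking $\rho=\delta_0$ and using (5), we find $\lambda\gamma\le I(\mu_0)<\gamma/2$, so
$$\lambda<\tfrac12. \tag{9}$$

Write $\mu_0=q\delta_0+(1-q)\nu$, where $\nu$ is a probability measure that may, for now, have an atom at $0$. Put
$$w(x)=d(x;\mu_0)-\lambda x^2,\qquad M=\int w\,d\nu.$$
The function $w$ is $\mu_0$-integrable, and its integral is $K$ by (8). Hence $w(0)$ and $M$ are finite, and
$$K=q\,w(0)+(1-q)M. \tag{10}$$

**Lemma 1.** *We have $w\le M$ on $\mathbb R$, and $\nu$ is concentrated on $S=\{x:w(x)=M\}$.*

*Proof.* Fix $a\in\mathbb R$. Let $\rho=q\delta_0+(1-q)\delta_a$ and $\mu_t=(1-t)\mu_0+t\rho$. Apply (7) to $\mu_t$, and then use (6) and (8):
$$K\ \ge\ I(\mu_t)-\lambda m(\mu_t)\ \ge\ (1-t)K+t\int\big(d(x;\mu_t)-\lambda x^2\big)\rho(dx). \tag{11}$$
Thus the last integral, a sum of two terms, is at most $K$.

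As $t\downarrow0$, $p_{\mu_t}\to p_{\mu_0}$ pointwise. The integrand in (3) is nonnegative, so Fatou's lemma gives $d(x;\mu_0)\le\liminf_{t\downarrow0}d(x;\mu_t)$. Therefore $q\,w(0)+(1-q)w(a)\le K$, and $w(a)\le M$ by (10). Since $\int w\,d\nu=M$, it follows that $w=M$ holds $\nu$-almost everywhere. ∎

### C. Tightness of the Constraints and Discreteness

The bound $w\le M$ holds at every point, so it can be averaged over any input, feasible or not. Averaging over $G_s$ and using (4) gives
$$M\ \ge\ \int w\,dG_s\ \ge\ \tfrac12\log(1+s)-\lambda s\qquad\text{for all }s>0. \tag{12}$$

*Both constraints are tight.* Letting $s\to\infty$ in (12) shows that $\lambda>0$. Then $m(\mu_0)=\gamma$ by (8), which completes (b). Taking $s=\gamma$ in (12) and using (5) shows that $M>K$. By (10), this means
$$w(0)<M. \tag{13}$$
Hence $0\notin S$, so $\nu(\{0\})=0$, which is (d).

*The support is locally finite.* By (3),
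$$w(x)+\lambda x^2+h(N)=e^{-x^2/2}\int e^{xy}f(y)\,dy,\qquad f=-\phi\log p_{\mu_0}\ge0.$$
By Lemma 1, the integral is finite for every real $x$. Since $e^{|xy|}\le e^{xy}+e^{-xy}$, the series of $e^{xy}$ can be integrated term by term. Thus $w$ is the sum of an everywhere convergent power series.

By (13), $w-M$ is not identically zero, so its zero set $S$ has finitely many points in each bounded interval. The input $\mu_0$ is concentrated on $S\cup\{0\}$, and is therefore discrete with locally finite support.

*The support is infinite.* Suppose that $\mu_0$ is concentrated on some interval $[-A,A]$. For $|u|\le A$ we have $\phi(y-u)\le\phi(y)e^{A|y|}$, so $p_{\mu_0}(y)\le\phi(y)e^{A|y|}$. Substituting this in (3) and using $\mathsf E|x+N|\le|x|+1$ gives
$$w(x)\ge\big(\tfrac12-\lambda\big)x^2-A(|x|+1).$$
By (9), the right side is unbounded above, which contradicts Lemma 1. This completes (c).

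### D. The Capacity Formula

It remains to identify $I(\mu_0)$ with the operational capacity. This step is standard and is omitted in [1].

For the converse, let $X_1^n$ be a uniformly chosen codeword from a code that satisfies (2) with $c=0$. The average $\bar\mu$ of its $n$ marginals belongs to $\Lambda(\gamma,q)$. Memorylessness and concavity give
$$I(X_1^n;Y_1^n)\le\sum_iI(X_i;Y_i)\le nI(\bar\mu)\le nI(\mu_0).$$
By Fano's inequality, no rate above $I(\mu_0)$ is achievable.

For achievability, we use Shannon's random coding theorem (see [11]): if a codebook of rate $R<I(\rho)$ has i.i.d. symbols with law $\rho$, its expected average error probability tends to zero.

Take $\rho=(1-\varepsilon)\mu_0+\varepsilon\delta_0$. Then $\rho(\{0\})>q$, $m(\rho)<\gamma$, and $I(\rho)\ge(1-\varepsilon)I(\mu_0)$. By the law of large numbers, the expected fraction of codewords that violate (2) tends to zero. Replace these by the zero word and keep the decoder. The error probability rises by at most that fraction. Letting $\varepsilon\downarrow0$ completes the proof of Theorem 1. ∎

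## V. Proof of Theorem 2 (the Realistic Constraint)

The reduction to the binary process $(B_i)$ used below is due to [1]. There it is combined with the claim [1, Lemma 7] that the inputs with $\mu(\{0\})=q_0$ and $m(\mu)\le\gamma$ form a weakly compact set. That claim fails for $q_0<1$, since $q_0\delta_0+(1-q_0)\delta_{1/n}\to\delta_0$. Theorem 1(d) makes it unnecessary.

*Property (a).* Let $\mu\in\Lambda(\gamma,q,c)$. The chain rule and stationarity give
$$I(X_1^n;Y_1^n)\ge\sum_{i=1}^n I(X_i;Y_i\mid X_{i+1}^n)\ge\sum_{i=1}^n\big[I(X_i;Y_i)-I(X_i;X_{i+1}^n)\big]\ge nL(\mu).$$
Append $k=\lceil2c/(1-q)\rceil$ zeros to $X_1^n$. Reading the new block cyclically adds at most one zero-to-nonzero transition to those inside $X_1^n$. Since $k-2c\ge kq$, the new block satisfies (2) in expectation. Dividing by $n+k$ and letting $n\to\infty$ proves (a).

*Properties (b) and (c).* Let $\pi$ be the law of $(B_1,B_2)$, and let $q_0=\pi(0,0)+\pi(0,1)$. Then $\pi$ lies in the nonempty compact set $\Pi$ of laws on $\{0,1\}^2$ with equal marginals and $q_0-2c\,\pi(0,1)\ge q$. By data processing,
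$$L(\mu)\le F(\pi):=C(\gamma,q_0)-I(B_1;B_2). \tag{14}$$

If $q_n\to q_0$ in $[q,1]$, the argument of Section IV-A, applied to the maximizers in $\Lambda(\gamma,q_n)$, shows that $\limsup_nC(\gamma,q_n)\le C(\gamma,q_0)$. So $F$ is upper semicontinuous and has a maximizer on $\Pi$. Fix such a $\pi$. It suffices to attain $F(\pi)$ by a process of the required form.

If $q_0=1$, the zero process does so. Otherwise, let $q_0\delta_0+(1-q_0)\nu$ be the optimal input in $\Lambda(\gamma,q_0)$. Let $(B_i)$ be the stationary binary Markov chain with pair law $\pi$. Let $(V_i)$ be i.i.d. with law $\nu$ and independent of $(B_i)$, and set $X_i=B_iV_i$.

By Theorem 1(c) and (d), $V_i$ is discrete and nonzero. Hence $B_i=1_{\{X_i\ne0\}}$, and the law $\mu^*$ of $(X_i)$ is a discrete first-order Markov process in $\Lambda(\gamma,q,c)$. It has $I(X_1;Y_1)=C(\gamma,q_0)$, and $X_i,X_{i+1}$ are independent given $(B_i,B_{i+1})$.

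Finally, $X_1\to B_1\to B_2\to X_2^\infty$ is a Markov chain, and $B_1,B_2$ are functions of $X_1,X_2$ respectively. Thus $I(X_1;X_2^\infty)=I(B_1;B_2)$, and $L(\mu^*)=F(\pi)$. ∎

## VI. Concluding Remarks

The structure of the optimal input follows from comparing it with three kinds of input. The zero input bounds the multiplier, two-point inputs give the optimality condition, and Gaussian inputs show that the condition is strict at the origin. The table lists what these comparisons replace in the proof of Theorem 1.

| Step | In [1] | Here |
|---|---|---|
| Continuity and strict concavity of $I$ | Quoted from [8] | Proved in Section IV-A and (6) |
| Optimality condition | Lagrange duality over measures and a weak derivative (Lemmas 3–6) | A supporting line and Fatou's lemma |
| Analyticity | Estimates in the complex plane (Lemma 2) | Termwise integration, with finiteness supplied by optimality |
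| Nonconstancy | Deconvolution theorem [4, Corollary 9] | $s=\gamma$ in (12) |
| $\lambda<1/2$ | Envelope theorem and strict concavity of the capacity | $\rho=\delta_0$ in (7) |

Property (d) concerns the exact optimizer. It does not conflict with the numerical inputs in [1], which are restricted to a few mass points and can put mass greater than $q$ at zero.
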